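\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,latexsym}

\def\D{{\bf D}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\CR}{cr}
\numberwithin{equation}{section}

\begin{document}

\title{Bounded earthquakes and an inclusion of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof that the boundary map of an earthquake is
quasisymmetric exactly when the earthquake measure is bounded, and
symmetric exactly when the measure is asymptotically trivial. All
four implications come from one observation: the image of an arc
under the boundary map contains the image of a subarc under a single
isometry of the earthquake.
\end{abstract}

\maketitle

\section{Introduction}

An earthquake cuts the hyperbolic disk $\D$ along a geodesic
lamination and moves each piece by an isometry, in such a way that
the pieces slide to the left past one another. These maps were
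defined by Thurston \cite{Th}, who proved that their boundary values
are precisely the orientation preserving homeomorphisms of $S^1$. The
amount of sliding is recorded by a transverse measure $\mu$. One calls
$\mu$ {\it bounded} if the supremum $\|\mu\|$ of its values on
geodesic arcs of unit length is finite.

\vskip .2 cm

\paragraph{\bf Theorem 1} {\it Let $E$ be an earthquake of $\D$ with
measure $\mu$ and boundary homeomorphism $h$. The following
conditions are equivalent:}
\begin{enumerate}
\item[(1)] {\it $\mu$ is bounded;}
\item[(2)] {\it $h$ is quasisymmetric.}
\end{enumerate}

\vskip .2 cm

The harder implication is (1)$\implies$(2). \v Sari\'c \cite{Sa1}
obtained it by embedding $h$ in a holomorphic motion (see also
\cite{EMM}), Gardiner, Hu and Lakic \cite{GHL} by studying a
differential equation for the earthquakes with measures $t\mu$, and
Hu \cite{Hu} by estimating cross-ratios directly. The short proof of
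\v Sari\'c \cite{Sa2} argues by rescaling and contradiction. Its main
work is to show that earthquakes depend continuously on uniformly
bounded measures in the weak* topology.

\vskip .2 cm

The proof given here deals with the given earthquake only. To obtain
(2), it is enough to normalize $E$ to be the identity on the piece
containing $0$, and to show that $h$ cannot shrink a quarter circle
$[a,b]$ too much. Let $m$ be the midpoint of $[a,b]$, let $w$ be any
point of the geodesic from $a$ to $m$, and let $E_w$ be the isometry
by which $E$ moves the piece containing $w$. Because all sliding is
to the left,
$$
h([a,b])\supset E_w([m,b]).
$$
We can take $w$ within distance $2$ of the origin. Then $E_w$ moves
the origin by at most $6\|\mu\|$, so the arc on the right has length
at least $\frac{\pi}{4}e^{-6\|\mu\|}$. This is the whole argument. It
requires no approximation by finite earthquakes, no convergence of
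measures, no reconstruction of an earthquake from its measure, and no
extension theorem for quasi-isometries or quasiconformal maps.

\vskip .2 cm

The inclusion rests on an idea of Thurston \cite{Th}: the map
$E_w^{-1}\circ h$ is {\it extreme left}, meaning that it has fixed
points and moves all other points counterclockwise. He used this
property to construct earthquakes, and in Mess's anti-de Sitter
picture it describes the support planes of a convex hull \cite{Me},
\cite{DS}. We reprove it in a few lines. Related monotonicity
properties are applied leaf by leaf in \cite{GHL}, \cite{Hu} and
\cite{BS}. Our contribution is to apply the property at one well
chosen point $w$, so that distant leaves never have to be estimated.
For (2)$\implies$(1) we follow \cite{Sa1}, \cite{Sa2} in testing $h$
on a quadruple which contains the endpoints of a leaf, and the same
inclusion supplies the estimate. We do not recover the additional
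results of the earlier papers, such as the analyticity in \cite{Sa1}
or the two-sided linear comparison of norms in \cite{Hu}.

\vskip .2 cm

Our estimates are local, so they also give the following theorem of
\cite{GHL}, which has other proofs in \cite{Hu} and \cite{Sa2}. A
bounded measure is {\it asymptotically trivial} if the mass of the
leaves meeting a hyperbolic disk of fixed radius $r_0$ tends to zero
as the disk tends to $S^1$.

\vskip .2 cm

\paragraph{\bf Theorem 2} {\it For $E$, $\mu$ and $h$ as in Theorem
1, the following conditions are equivalent:}
\begin{enumerate}
\item[(3)] {\it $h$ is symmetric;}
\item[(4)] {\it $\mu$ is asymptotically trivial.}
\end{enumerate}

\section{Preliminaries}

We write $\rho$ for the hyperbolic distance and $\overline{zw}$ for
the geodesic joining two points of $\D\cup S^1$. For $a,b\in S^1$,
the closed counterclockwise arc from $a$ to $b$ is $[a,b]$, its
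interior is $(a,b)$, and its length is $|[a,b]|$. In the upper
half-plane model, counterclockwise means increasing along $\R$. All
isometries preserve orientation.

\vskip .2 cm

The {\it strata} of a geodesic lamination are its leaves and the
components of its complement. The {\it ideal points} of a stratum are
its accumulation points on $S^1$. The closure of a stratum in $\D$ is
the convex hull of its ideal points.

\vskip .2 cm

\paragraph{\bf Definition 2.1} \cite{Th} An {\it earthquake} is a map
$E$ of $\D$ onto itself which agrees with an isometry $E_A$ on each
stratum $A$ of a geodesic lamination, subject to the following
condition. For any strata $A$ and $B$, the isometry
$T=E_A^{-1}\circ E_B$ is either the identity or a hyperbolic
translation whose axis weakly separates $A$ from $B$ and which
translates to the left as seen from $A$. Explicitly, if $u$ is the
repelling and $v$ the attracting fixed point of $T$, then $B$ lies in
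the closed half-plane facing $[u,v]$, and $A$ lies in the closed
half-plane facing $[v,u]$.

\vskip .2 cm

Throughout, $h$ is the orientation preserving homeomorphism of $S^1$
which extends $E$ continuously. Thus $h=E_A$ at the ideal points of
$A$. For $z\in A$ put $E_z=E_A$, and let $\tau(z,w)=\tau(w,z)$ be the
translation length of $E_z^{-1}\circ E_w$. If this isometry is not
the identity, its axis meets $\overline{zw}$.

\vskip .2 cm

For $X\subset\D$, let $\mu(X)$ be the mass of the set of leaves which
meet $X$. We recall how $\mu$ is defined \cite{Th}, \cite{GHL}. Take
a closed geodesic arc $I$ not contained in a leaf, subdivide it by
consecutive points $z_0,\dots,z_n$ which include its endpoints, and
form $\sum_k\tau(z_{k-1},z_k)$. Refinement does not increase this
sum. (Two translations of lengths $s,t$ in the same direction, along
non-crossing axes at distance $\delta\geq0$, have a product of trace
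$2\cosh\frac s2\cosh\frac t2+2\cosh\delta\sinh\frac s2\sinh\frac t2
\geq2\cosh\frac{s+t}2$.) The {\it earthquake measure} is the limit of
the sums, up to the contribution of atoms at the endpoints. So, with
$I^\circ$ denoting $I$ without its endpoints,
\begin{equation}\label{measure}
\mu(I^\circ)\ \leq\ \inf\sum_{k=1}^n\tau(z_{k-1},z_k)\ \leq\ \mu(I),
\end{equation}
where the infimum is over all subdivisions. We use no other relation
between $E$ and $\mu$.

\vskip .2 cm

A bounded measure is asymptotically trivial if and only if
$\mu(I_n)\to0$ for all geodesic arcs $I_n$ of bounded length which
tend to $S^1$. Indeed, such arcs are covered by boundedly many disks
of radius $r_0$, and a leaf meeting one of these disks meets a side of
a regular polygon of fixed size around it.

\vskip .2 cm

A {\it square} with {\it center} $z$ is the image of $(1,i,-1,-i)$
under an isometry which sends $0$ to $z$. We use the cross-ratio
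$$
\CR(a,b,c,d)=\frac{|b-c|\,|d-a|}{|a-b|\,|c-d|},
$$
which equals $1$ on squares and is inverted by a cyclic shift of the
four points. Put
$$
K(z)=\max\{\CR(h(Q)):\ Q\text{ is a square with center }z\}.
$$
This is a continuous function, and $K\geq1$. The map $h$ is {\it
quasisymmetric} if $K$ is bounded. This is the usual cross-ratio form
of the definition, which is also the one used in \cite{Sa2}.

\vskip .2 cm

Replacing $E$ by $\alpha\circ E\circ\beta$, for isometries $\alpha$
and $\beta$, pulls back $\tau$, $\mu$ and $K$ by $\beta$. We can
therefore put any square in a standard position and assume that
$E_z=id$ at its center $z$.

\vskip .2 cm

The map $h$ is {\it symmetric} if, in local coordinates,
\begin{equation}\label{sym}
\frac{h(x+t)-h(x)}{h(x)-h(x-t)}\to1\qquad\text{as }t\to0,
\end{equation}
locally uniformly in $x$. The choice of smooth coordinates in the
domain and the range does not matter \cite{GS}. We include a proof of
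the following standard reformulation, which does not involve
earthquakes.

\vskip .2 cm

\paragraph{\bf Lemma 2.2} {\it The map $h$ is symmetric if and only
if $K(z)\to1$ as $|z|\to1$.}

\vskip .2 cm

\paragraph{\bf Proof} Use half-plane coordinates with
$h(\infty)=\infty$. The quotient in \eqref{sym} is $\CR(h(Q))$ for
the square $Q=(x-t,x,x+t,\infty)$ with center $x+it$. Hence $K\to1$
implies \eqref{sym}.

Conversely, let $h$ be symmetric and let $Q_n$ be squares whose
centers $x_n+it_n$ tend to the boundary. After passing to a
subsequence and choosing the coordinates, the centers tend to $0$.
The increasing maps
$$
g_n(s)=\frac{h(x_n+t_ns)-h(x_n)}{h(x_n+t_n)-h(x_n)}
$$
fix $0$ and $1$. By \eqref{sym} they converge to the identity at the
dyadic rationals, hence uniformly on the circle $\R\cup\{\infty\}$.
The squares $Q_n'=(Q_n-x_n)/t_n$ all have center $i$, so
$\CR(h(Q_n))=\CR(g_n(Q_n'))\to1$. $\Box$

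\section{The inclusion of arcs}

The first lemma is the key to both theorems.

\vskip .2 cm

\paragraph{\bf Lemma 3.1} {\it Let $a,m,b\in S^1$ be distinct and in
counterclockwise order. For every point $w\in\D$ on the geodesic
$\overline{am}$,}
$$
E_w([m,b])\subset h([a,b]).
$$

\paragraph{\bf Proof} The stratum $A$ containing $w$ has an ideal
point $p\in[a,m]$, since otherwise the convex hull of its ideal
points would miss $\overline{am}$. The same reasoning applies to
every arc, so the ideal points of all the strata form a dense subset
of $S^1$.

Normalize $E_w=id$ and pass to the upper half-plane with $p=\infty$.
Then $h$ is an increasing homeomorphism of $\R$. We claim that
$h(x)\geq x$ for all $x\in\R$. By density we may assume that $x$ is
an ideal point of a stratum $B$, so that $h(x)=E_B(x)$. Suppose that
$E_B$ does not fix $x$. By Definition 2.1, the open arc $(u,v)$ from
the repelling to the attracting fixed point of $E_B$ contains $x$ and
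does not contain the ideal point $\infty$ of $A$. It is therefore an
interval of $\R$, on which $E_B$ moves points in the increasing
direction. This proves the claim.

The claim gives $[p,b]\subset h([p,b])$, and so
$[m,b]\subset[p,b]\subset h([p,b])\subset h([a,b])$. $\Box$

\vskip .2 cm

We draw two consequences. In the first, the measure controls the
boundary map. The bound on $\rho(0,E_w(0))$ in its proof is a simple
case of the usual estimates for products of translations (compare
\cite{EpM}).

\vskip .2 cm

\paragraph{\bf Lemma 3.2} {\it Assume that $E_0=id$. Let
$0<\theta<\pi/2$ and define $R>0$ by $\cosh R=1/\sin(\theta/2)$. For
each arc $[a,b]$ of length $\pi/2$ there is a geodesic arc $I$ of
length $R$, starting at $0$, such that}
$$
|h([a,b])|\geq\Big(\frac\pi2-\theta\Big)e^{-\mu(I)\cosh R}.
$$

\paragraph{\bf Proof} Put $m=e^{i\theta}a$. The point $w$ of
$\overline{am}$ nearest to $0$ has $\rho(0,w)=R$, by the formula for
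the angle of parallelism. Let $I=\overline{0w}$, subdivide it by
$0=z_0,\dots,z_n=w$, and write
$$
E_w=T_1\circ\dots\circ T_n,\qquad T_k=E_{z_{k-1}}^{-1}\circ E_{z_k}.
$$
A translation of length $t$ moves a point at distance $r$ from its
axis along an equidistant curve of length $t\cosh r$. The axis of
each nontrivial $T_k$ meets $I$, so the triangle inequality gives
$$
\rho(0,E_w(0))\leq\sum_k\rho(0,T_k(0))
\leq\cosh R\,\sum_k\tau(z_{k-1},z_k).
$$
By \eqref{measure}, $\rho(0,E_w(0))\leq\mu(I)\cosh R$. (If $I$ lies
in a leaf, this holds because $E_w=id$.) Every isometry $\gamma$
satisfies $|\gamma'|\geq e^{-\rho(0,\gamma(0))}$ on $S^1$. Since
$|[m,b]|=\pi/2-\theta$, Lemma 3.1 finishes the proof. $\Box$

\vskip .2 cm

In the second consequence, the boundary map controls the sliding.

\vskip .2 cm

\paragraph{\bf Lemma 3.3} {\it Let $z$ lie on a leaf and put
$K=K(z)$. If $\sinh\rho(z,w)\leq\frac1{2K}$, then
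$\tau(z,w)\leq3\log K$.}

\vskip .2 cm

\paragraph{\bf Proof} Normalize $E_z=id$. We may assume that
$E_w\neq id$. Choose half-plane coordinates in which $z=i$, the leaf
is the imaginary axis, and $\operatorname{Re}w>0$. Then $h$ fixes $0$
and $\infty$, and $\operatorname{Re}w\leq\sinh\rho(i,w)<1$. By
Definition 2.1, the repelling and attracting fixed points of $E_w$
satisfy $0\leq u<v\leq\infty$. (If $v=\infty$, read the formulas
below as limits.) The axis $\overline{uv}$ meets $\overline{zw}$, so
$$
u+\frac1v\leq\frac{1+uv}{v-u}=\sinh\rho(i,\overline{uv})
\leq\frac1{2K}.
$$
Thus $u\leq1/2$ and $v\geq2K$. In particular $y=E_w(1)$ lies in
$(1,v)$.

Apply Lemma 3.1 at the point $z$ with $(a,m,b)=(0,\infty,-1)$, and at
the point $w$ with $(a,m,b)=(\infty,\operatorname{Re}w,1)$. We get
$-1\leq h(-1)<0$ and $y\leq h(1)$. Since $Q=(-1,0,1,\infty)$ is a
square with center $z$,
$$
y\leq\frac{h(1)}{|h(-1)|}=\CR(h(Q))\leq K.
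$$
In the coordinate $(x-u)/(v-x)$, the map $E_w$ is multiplication by
$e^{\tau(z,w)}$. As $1-u\geq1/2$ and $v-y\geq1$, we conclude that
$$
e^{\tau(z,w)}=\Big(1+\frac{y-1}{1-u}\Big)\Big(1+\frac{y-1}{v-y}\Big)
\leq(2K-1)K\leq K^3.\quad\Box
$$

\section{Proofs of theorems}

\paragraph{\bf Proof of Theorem 1} We begin with (2)$\implies$(1).
Define $\epsilon>0$ by $\sinh\epsilon=1/(2\sup K)$. Let $I$ be a
geodesic arc of length less than $\epsilon$. Either $\mu(I)=0$, or
$I$ meets a leaf at a point $z$. In the second case let
$J=\overline{ww'}$ be the arc of length $2\epsilon$ with midpoint $z$
which contains $I$; if $I$ lies in the leaf, take $J$ perpendicular
to it instead. Every leaf meeting $I$ meets $J^\circ$. By
\eqref{measure} and Lemma 3.3,
\begin{equation}\label{short}
\mu(I)\leq\mu(J^\circ)\leq\tau(w,z)+\tau(z,w')\leq6\log K(z).
\end{equation}
An arc of unit length is a union of at most $1+1/\epsilon$ such arcs
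$I$. Hence $\mu$ is bounded.

\vskip .2 cm

We turn to (1)$\implies$(2). Given a square $Q$, normalize so that
$Q=(1,i,-1,-i)$ and $E_0=id$. This does not change $\|\mu\|$. Use
Lemma 3.2 with $\theta=\pi/4$, for which $\cosh R<3$ and $R<2$. Each
of the four arcs into which $h(Q)$ divides $S^1$ then has length at
least $\frac\pi4e^{-6\|\mu\|}$. The four corresponding chords have
lengths between $\frac12e^{-6\|\mu\|}$ and $2$, so
$$
\CR(h(Q))\leq16\,e^{12\|\mu\|}.
$$
Hence $K$ is bounded. $\Box$

\vskip .4 cm

\paragraph{\bf Proof of Theorem 2} We begin with (3)$\implies$(4). By
Lemma 2.2, $K(z)\to1$ as $|z|\to1$. In particular $K$ is bounded, so
$\mu$ is bounded and \eqref{short} applies. It shows that
$\mu(I)\to0$ as an arc $I$ of length less than $\epsilon$ tends to
$S^1$. By subdivision the same holds for arcs of any bounded length,
which is (4).

\vskip .2 cm

For (4)$\implies$(3), let $Q_n$ be squares whose centers $z_n$ tend
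to $S^1$. For each $n$, normalize so that $Q_n$ becomes
$(1,i,-1,-i)$ and $E_0=id$, and call the resulting boundary map
$h_n$. Fix $\theta\in(0,\pi/2)$. The arcs $I$ given by Lemma 3.2
correspond, before normalization, to arcs of the fixed length $R$
starting at $z_n$, so their measures tend to zero. Each of the four
quarter circles $[a,b]$ therefore satisfies
$$
\liminf_{n\to\infty}|h_n([a,b])|\geq\frac\pi2-\theta .
$$
Since $\theta$ is arbitrary and the four lengths add up to $2\pi$,
each of them tends to $\pi/2$. It follows that $\CR(h(Q_n))\to1$, and
Lemma 2.2 gives (3). $\Box$

\end{document}
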